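\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\newtheorem{question}{Question}
\renewcommand{\thequestion}{\Alph{question}}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\ep}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Lip}{\operatorname{Lip}}
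\newcommand{\inn}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}

\title{Dynamical rigidity of compact quantum metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L55, 46L87, 46L89, 37C15}
\keywords{Quantum metric spaces, smooth crossed products, minimal diffeomorphisms, flip conjugacy}

\begin{document}

\begin{abstract}
The crossed product $C^*$-algebra of a minimal diffeomorphism retains little of the dynamics. We prove that its quantum metric and smooth structures determine the dynamics. Two minimal diffeomorphisms are smoothly flip conjugate exactly when the compact quantum metric spaces attached to them by Kaad and Kyed are Lipschitz isomorphic. More generally, any $*$-isomorphism which matches two smooth crossed products forces flip conjugacy. For tempered minimal diffeomorphisms, the Schwartz crossed product is, as a Fr\'echet $*$-algebra, a complete invariant for smooth flip conjugacy. This solves an isomorphism problem raised by Phillips. We impose no Diophantine condition and no compatibility with the canonical abelian subalgebras. The method also applies to Anosov diffeomorphisms and to minimal subshifts.
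\end{abstract}

\maketitle

\section{Introduction}

Rieffel's theory of compact quantum metric spaces, \cite{Rie:MSS,Rie:GHD}, equips a unital $C^*$-algebra with a densely defined semi-norm, the Lip-norm, which plays the part of the Lipschitz constant of a function. Crossed products by the integers have long been a testing ground for this theory. Equicontinuous actions were treated in \cite{BMR,HSWZ}. Kaad and Kyed removed the equicontinuity assumption in \cite{KK}. To every diffeomorphism $T$ of a compact manifold $X$ they attached a Lip-norm $L_T$ on $A_T:=C(X)\rtimes_T\Z$, with domain $C_c(\Z,C^\infty(X))$, and they proved that $(A_T,L_T)$ depends continuously on $T$. Subsequent work has dealt with larger acting groups, \cite{AKK,Kli}, and with metric twisted spectral triples beyond equicontinuity, \cite{Lat}.

A stated aim of \cite{KK} is that the Lip-norm should reflect the dynamics. There is good reason to want this, since the $C^*$-algebra does not. Recall that $T$ and $S$ are \emph{flip conjugate} when $T$ is topologically conjugate to $S$ or to $S^{-1}$. For minimal homeomorphisms of the Cantor set, $A_T$ only records the strong orbit equivalence class, \cite{GPS}, which does not determine the entropy, \cite{BH}. For minimal diffeomorphisms, $A_T$ does not even determine the dimension of $X$, \cite{Phi:E,TW}. Our first question is whether the Lip-norm restores what has been lost.

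\begin{question}\label{q:A}
Does the compact quantum metric space $(A_T,L_T)$, considered only up to Lipschitz isomorphism, determine $T$ up to flip conjugacy?
\end{question}

The domain of $L_T$ is the smallest of the coordinate algebras used in the differential geometry of $A_T$. Let $\cS_T\subseteq A_T$ consist of the elements whose Fourier coefficients form a rapidly decreasing sequence in $C^\infty(X)$. By a \emph{smooth crossed product} we mean any $*$-algebra between $C_c(\Z,C^\infty(X))$ and $\cS_T$ which is stable under the generator of the dual action. When $T$ is \emph{tempered}, meaning that the derivatives of $T^n$ grow polynomially, $\cS_T$ is itself such an algebra. For a rotation of the circle it is the smooth noncommutative torus. The isomorphism problem for smooth crossed products was raised by Phillips in \cite{Phi:W}, and we study it in the following form.

\begin{question}\label{q:B}
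Must two minimal diffeomorphisms with isomorphic smooth crossed products be flip conjugate?
\end{question}

Flip conjugacy is known to follow when the isomorphism is assumed to match the two canonical abelian subalgebras, \cite{GPS,Tom,BT}. It also follows for certain non-selfadjoint crossed products, \cite{DK}, and for isometric isomorphisms of $L^p$-crossed products with $p\neq2$, \cite{CGT}. These results do not apply to smooth crossed products, where already the inner automorphisms move the abelian subalgebra. Using Nest's computation of cyclic cohomology, \cite{Nes}, Liu distinguished the smooth crossed products of particular diffeomorphisms with isomorphic $C^*$-algebras, \cite{Liu}. Elliott determined the automorphisms of the smooth noncommutative torus under a Diophantine condition, \cite{Ell}. We know of no earlier general answer to either question. Our first main result answers Question \ref{q:B}. All manifolds are compact, connected, without boundary and of positive dimension.

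\begin{thmletter}[see Theorem \ref{t:diffeo}]\label{t:A}
Let $T$ and $S$ be diffeomorphisms of manifolds $X$ and $Y$, and assume that $T$ is minimal or Anosov. If some $*$-isomorphism $A_T\to A_S$ maps a smooth crossed product onto a smooth crossed product, then $T$ and $S$ are flip conjugate.
\end{thmletter}

In particular, the homeomorphism type of $X$ and the entropy of $T$ are invariants of the smooth crossed product. Minimality cannot be weakened to freeness, see Example \ref{ex:lens}. For the two extreme choices of coordinate algebra we can show that the conjugacy is smooth, which gives complete classifications. The first one answers Question \ref{q:A}.

\begin{thmletter}\label{t:B}
Let $T$ and $S$ be diffeomorphisms of manifolds $X$ and $Y$, and assume that $T$ is minimal or Anosov. The following are equivalent:
\begin{enumerate}
\item $(A_T,L_T)$ and $(A_S,L_S)$ are Lipschitz isomorphic;
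\item the $*$-algebras $C_c(\Z,C^\infty(X))$ and $C_c(\Z,C^\infty(Y))$ are isomorphic;
\item there is a diffeomorphism $h\colon X\to Y$ with $hTh^{-1}\in\{S,S^{-1}\}$.
\end{enumerate}
\end{thmletter}

\begin{thmletter}\label{t:C}
Let $T$ and $S$ be tempered minimal diffeomorphisms. The Fr\'echet $*$-algebras $\cS_T$ and $\cS_S$ are isomorphic if and only if there is a diffeomorphism $h$ with $hTh^{-1}\in\{S,S^{-1}\}$.
\end{thmletter}

For example, let $\theta$ be irrational and $0<m<n$. The map $(x,y,z)\mapsto(x+\theta,y+mx,z+ny)$ of the $3$-torus and the map obtained by interchanging $m$ and $n$ have isomorphic $C^*$-algebras but are not flip conjugate, \cite{Phi:E}. By Theorem \ref{t:C} they define two different smooth structures on one $C^*$-algebra. The same phenomenon occurs in dimension zero, where Lipschitz coefficients suffice.

\begin{thmletter}\label{t:D}
Two infinite minimal subshifts $(X,T)$ and $(Y,S)$ are flip conjugate if and only if there is a $*$-isomorphism $\Phi\colon A_T\to A_S$ such that $\Phi$ and $\Phi^{-1}$ send finite Fourier series with Lipschitz coefficients to series whose coefficients decrease rapidly in Lipschitz norm.
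\end{thmletter}

Three limitations should be pointed out. All our isomorphisms preserve the involution. In Theorem \ref{t:B} the Lip-norm has the domain given to it in \cite{KK}, and we do not treat isomorphisms which only preserve the domain of its closure. Finally, outside the settings of Theorems \ref{t:B} and \ref{t:C} we only show that the conjugacy is a homeomorphism.

We close with an outline of the method. Identify the two $C^*$-algebras and let $\delta$ be the generator of the dual action for $S$. Following Bratteli, Elliott and Jorgensen, \cite{BEJ,Ell}, we expand $\delta$ in a Fourier series with respect to the dual action for $T$. The constant term contains an invariant vector field, which we eliminate by a dimension count. The other terms are inner, but they are implemented by elements with small denominators of the form $f-f\circ T^n$. A Diophantine condition would control these, whereas we have no bound on them at all. Instead we truncate the series and implement the truncation by an operator on the $\ell^2$-space of a $T$-orbit. Its spectrum turns out to be simple and almost equally spaced, and we follow the eigenvectors by Kato's parallel transport, \cite{Kat}, as the truncation is removed. The key estimate, Proposition \ref{p:key}, uses the spectral gap to bound the commutators of the generator of this transport without bounding the generator. It is related in spirit to the quasi-adiabatic continuation of Hastings and Wen, \cite{HW}. It shows that the vector states converge, whether or not the eigenvectors do. Their limits are points of $Y$, and this defines the conjugacy.

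\section{Preliminaries on crossed products and their Lip-norms}\label{s:prelim}

Let $T$ be a homeomorphism of a compact metrizable space $X$. The crossed product $A_T$ is generated by $C(X)$ and a unitary $U$ with $U^*fU=f\circ T$. Each $b\in A_T$ has a Fourier series $\sum_nU^nb_n$ with $b_n\in C(X)$, and the dual action is given by $\gamma_t(U^nf)=e^{int}U^nf$. An invariant probability measure $\mu$ gives the trace $\tau_\mu(b):=\int b_0\,d\mu$.

For $x\in X$ we let $\pi_x$ be the representation on $\ell^2(\Z)$ with
\[
\pi_x(f)e_j=f(T^jx)e_j\qquad\text{and}\qquad\pi_x(U)e_j=\Sigma e_j:=e_{j+1}.
\]
Thus $\pi_x(b)_{ij}=b_{i-j}(T^jx)$ and $\pi_{Tx}(b)=\Sigma^*\pi_x(b)\Sigma$. These representations separate the points of $A_T$, and $x\mapsto\pi_x(b)$ is strongly continuous. Inner products are linear in the second variable.

For a real $c\in C(X)$, define $c^{(n)}$ by $c^{(0)}=0$ and $c^{(n+1)}-c^{(n)}=c\circ T^n$ for all $n\in\Z$. On the $*$-algebra $A_T^1:=\{b\mid\sum_n|n|\|b_n\|<\infty\}$ we have the derivation
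\[
\partial_c(b):=\sum_nU^nc^{(n)}b_n .
\]
Then $i\partial_c$ is the derivative at $t=0$ of the automorphisms $\gamma_t^c$ which fix $C(X)$ and send $U$ to $Ue^{itc}$. Let $N_c(x)$ be the selfadjoint operator with $N_c(x)e_j=c^{(j)}(x)e_j$. For $b\in A_T^1$, the operator $\pi_x(b)$ preserves its domain and $[N_c(x),\pi_x(b)]=\pi_x(\partial_cb)$. For $c=1$ we simply write $\partial$ and $N$.

\begin{dfn}
A \emph{compact quantum metric space} is a unital $C^*$-algebra $A$ with a $*$-invariant semi-norm $L$, defined on a dense unital $*$-subspace and vanishing at $1$, such that the distance $\sup\{|\omega(b)-\omega'(b)|\mid L(b)\leq1\}$ between states induces the weak $*$-topology. A \emph{Lipschitz isomorphism} $(A,L)\to(A',L')$ is a $*$-isomorphism $\Phi$ which maps the domain of $L$ onto that of $L'$ and satisfies $C^{-1}L\leq L'\circ\Phi\leq CL$ for some $C>0$.
\end{dfn}

Fix a norm $\tn{\cdot}$ on $C_c(\Z)$ which is increasing on non-negative sequences and invariant under $n\mapsto-n$. For a diffeomorphism $T$ of a Riemannian manifold, the Lip-norm of \cite[Section 8]{KK} is
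\[
L_T(b):=\max\big\{\|\partial b\|,\ \tn{(\Lip b_n)_n},\ \tn{(\Lip (b^*)_n)_n}\big\},\qquad b\in C_c(\Z,C^\infty(X)).
\]

\begin{dfn}
Let $T$ be a diffeomorphism. We let $\cS_T\subseteq A_T$ be the Fr\'echet space defined by the norms
\[
q_{k,m}(b):=\sum_n(1+|n|)^m\|b_n\|_{C^k},\qquad k,m\geq0 .
\]
A \emph{smooth crossed product} is a $*$-subalgebra $\cA\subseteq A_T$ with $C_c(\Z,C^\infty(X))\subseteq\cA\subseteq\cS_T$ and $\partial\cA\subseteq\cA$. We call $T$ \emph{tempered} when for each $k$ there are $C,p$ with $\|f\circ T^n\|_{C^k}\leq C(1+|n|)^p\|f\|_{C^k}$ for all $f\in C^\infty(X)$ and $n\in\Z$.
\end{dfn}

We shall use the cyclic cocycle of the Toeplitz extension, see \cite{Con}. Let $P$ be the projection onto the closed span of $\{e_j\mid j\geq0\}$.

\begin{lemma}\label{l:toeplitz}
For $a\in A_T$ and $b\in A_T^1$, the operator $[P,\pi_x(b)]$ is of trace class and $\varphi_x(a,b):=\Tr\big(\pi_x(a)[P,\pi_x(b)]\big)$ is continuous in $x$. Moreover:
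\begin{enumerate}
\item $\int c(x)\varphi_{Tx}(a,b)\,d\mu(x)=\tau_\mu(a\,\partial_cb)$ for every real $c\in C(X)$ and every invariant probability measure $\mu$;
\item if $ab=ba$, then $\varphi_{Tx}(a,b)=\varphi_x(a,b)$;
\item if $b$ is unitary, then $\varphi_x(b^*,b)\in\Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $b=U^nb_n$ the commutator has trace norm at most $|n|\|b_n\|$. In this case $\varphi_x(a,b)$ equals $\sum_{j=-n}^{-1}(ab)_0(T^jx)$ if $n\geq0$ and $-\sum_{j=0}^{-n-1}(ab)_0(T^jx)$ if $n<0$, so both sides of (1) equal $\int(ab)_0\,c^{(n)}d\mu$. Summing over $n$ gives the first assertions and (1). Passing from $x$ to $Tx$ replaces $P$ by $\Sigma P\Sigma^*$ and hence changes $\varphi_x(a,b)$ by $\inn{e_0,\pi_x(ab-ba)e_0}$, which proves (2). Finally, $\varphi_x(b^*,b)$ is the trace of $\pi_x(b)^*P\pi_x(b)-P$, and a trace class difference of two projections has integer trace.
\end{proof}

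\section{Differential norms from unitary generators}

We need a way of measuring smoothness which does not favour either of two descriptions of an algebra as a crossed product. The norms below are a variant of the differential norms of Blackadar and Cuntz, \cite{BC}. Throughout this section, $A$ is a unital $C^*$-algebra generated by a finite set $\cG=\cG^*$ of unitaries. A \emph{word} $w$ of length $|w|$ is a product of $|w|$ elements of $\cG$. For an operator valued map $\Gamma$ on $A$ we put $|\Gamma|:=\max_{g\in\cG}\|\Gamma(g)\|$. Given two homomorphisms $\phi$ and $\phi'$, a \emph{$(\phi,\phi')$-derivation} is a linear map with $\Gamma(ab)=\Gamma(a)\phi'(b)+\phi(a)\Gamma(b)$. The difference $\phi-\phi'$ is an example.

\begin{dfn}
A \emph{$k$-jet} is a bounded unital homomorphism $\phi$ from $A$ to the upper triangular operators on a Hilbert space $H_0\oplus\dots\oplus H_k$, whose diagonal entries are $*$-representations. It is \emph{normalized} when its strictly upper triangular part satisfies $|\phi^+|\leq1$. We put
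\[
\|b\|_k=\|b\|_{k,\cG}:=\sup\{\|\phi(b)\|\mid\phi\text{ is a normalized $k$-jet}\}\in[0,\infty].
\]
\end{dfn}

These norms are submultiplicative, lower semi-continuous on $A$ and increasing in $k$, and $\|\cdot\|_0$ is the $C^*$-norm.

\begin{lemma}\label{l:jets}
The following hold for every $k\geq0$.
\begin{enumerate}
\item Every word satisfies $\|w\|_k\leq(1+|w|)^k$.
\item If $\phi$ is a $k$-jet with $|\phi^+|\leq r$, then $\|\phi(b)\|\leq C\|b\|_k$, where $C$ only depends on $k$ and $r$. Hence, if $\cF$ is another such generating set and $\|g\|_{k,\cF}<\infty$ for all $g\in\cG$, then $\|\cdot\|_{k,\cF}\leq C\|\cdot\|_{k,\cG}$.
\item Let $\phi,\phi'$ be normalized $k$-jets on the same space and let $\Gamma$ be a bounded $(\phi,\phi')$-derivation with upper triangular values. Then $\|\Gamma(b)\|\leq C\|b\|_{k+1}|\Gamma|$, where $C$ only depends on $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
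For (1), split each factor of $\phi(w)$ into its unitary diagonal part and its strictly triangular part. Products with more than $k$ strictly triangular factors vanish, so $\|\phi(w)\|\leq\sum_{j\leq k}\binom{|w|}{j}\leq(1+|w|)^k$. For (2), conjugation by a scalar diagonal matrix multiplies the $j$th superdiagonal by $t^j$, and $t=(1+kr)^{-1}$ makes $\phi$ normalized. For (3) we may assume that $|\Gamma|=1$. Consider the homomorphism $\left(\begin{smallmatrix}\phi&\Gamma\\0&\phi'\end{smallmatrix}\right)$, and place the first copy of $H_j$ in degree $j$ and the second copy in degree $j+1$. This gives a $(k+1)$-jet to which (2) applies with $r=2$.
\end{proof}

We record three instances of (3). Let $\rho$ and $\rho'$ be unital $*$-representations on one Hilbert space. First, a bounded $(\rho,\rho')$-derivation $\Gamma$ satisfies
\begin{equation}\label{eq:first}
\|\Gamma(b)\|\leq C\|b\|_1|\Gamma| .
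\end{equation}
Next, let $\Gamma$ be a bounded $(\rho,\rho)$-derivation and $\Gamma'$ a bounded $(\rho',\rho')$-derivation with $|\Gamma|,|\Gamma'|\leq t$. Applying (3) to the difference of the $1$-jets $\left(\begin{smallmatrix}\rho&\Gamma/t\\0&\rho\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}\rho'&\Gamma'/t\\0&\rho'\end{smallmatrix}\right)$ gives
\begin{equation}\label{eq:second}
\|\Gamma(b)-\Gamma'(b)\|\leq C\|b\|_2\big(t|\rho-\rho'|+|\Gamma-\Gamma'|\big).
\end{equation}
Lastly, for $H\in A$ the choice $\Gamma=\phi([H,\cdot\,])$ gives
\begin{equation}\label{eq:comm}
\|[H,b]\|_k\leq C\|b\|_{k+1}\max_{g\in\cG}\|[H,g]\|_k .
\end{equation}
It is essential that the norm of $H$ does not enter this estimate.

A finite generating set $\cF=\cF^*$ of $A_T$ will be called \emph{adapted} when it consists of $U$, $U^*$ and unitaries in $C(X)$. These have \emph{degree} $1$, $-1$ and $0$, respectively.

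\begin{lemma}\label{l:fourier}
For an adapted generating set we have $\|U^nb_n\|_k\leq C(1+|n|)^{-j}\|b\|_{k+j}$ for all $j,k\geq0$, with $C$ depending on $j$ and $k$. In particular, $\|b\|_3<\infty$ implies that $b\in A_T^1$. Moreover, $\|\partial b\|_k\leq C\|b\|_{k+1}$ for $b\in A_T^1$.
\end{lemma}
\begin{proof}
If $\phi$ is normalized then so is $\phi\circ\gamma_t$, and $|\phi\circ\gamma_t-\phi|\leq2|t|$. Thus $\gamma_t$ is isometric for $\|\cdot\|_k$, and $\|\gamma_t(b)-b\|_k\leq C|t|\|b\|_{k+1}$ by Lemma \ref{l:jets}(3). Lower semi-continuity now gives the last claim, as well as $\|U^nb_n\|_k\leq\|b\|_k$. For $n\neq0$, apply the previous estimate $j$ times to $U^nb_n$ with $t=\pi/n$.
\end{proof}

\begin{example}\label{ex:smooth}
Let $T$ be a diffeomorphism and choose a smooth embedding $(u_1,\dots,u_r)\colon X\to\TT^r$. We call $\{U^{\pm1},u_i^{\pm1}\}$ a \emph{smooth generating set}. Smooth functions extend to $\TT^r$ by a continuous linear operator, and there they have rapidly convergent Fourier series. The words therefore span a dense subspace of $\cS_T$, and
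\[
\omega_p(b):=\inf\Big\{\sum_w|t_w|(1+|w|)^p\ \Big|\ b=\sum_wt_ww\Big\}
\]
is a continuous norm on $\cS_T$ for every $p$. Lemma \ref{l:jets}(1) gives $\|b\|_k\leq\omega_k(b)<\infty$ for all $b\in\cS_T$.
\end{example}

\section{A general criterion for flip conjugacy}\label{s:crit}

Throughout this section, $(X,T)$ and $(Y,S)$ are two systems whose crossed products have been identified by a $*$-isomorphism, so that $A:=A_T=A_S$. The notation of Section \ref{s:prelim} refers to $(X,T)$. The objects for $(Y,S)$ which correspond to $U,\gamma_t,\partial,\pi_x,\varphi_x$ are denoted by $V,\sigma_t,\delta,\pi'_y,\varphi'_y$. We fix adapted generating sets $\cF$ for $A_T$ and $\cG$ for $A_S$, so that $\delta(g)=\deg(g)\,g$ for $g\in\cG$.

\begin{theorem}\label{t:crit}
Suppose that the following conditions hold:
\begin{enumerate}
\item neither system has a non-trivial invariant clopen subset;
\item $\|g\|_{5,\cF}<\infty$ for all $g\in\cG$, and $\|f\|_{5,\cG}<\infty$ for all $f\in\cF$;
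\item there are a real $c\in C(X)$ and elements $H_n\in U^nC(X)$ with $H_{-n}=H_n^*$ such that, as Fourier series,
\begin{equation}\label{eq:expand}
\delta(f)=\partial_c(f)+\sum_{n\in\Z}[H_n,f]\qquad\text{for all }f\in\cF .
\end{equation}
\end{enumerate}
Then $T$ and $S$ are flip conjugate.
\end{theorem}

No growth condition is imposed on $\|H_n\|$. The proof occupies the rest of the section, and we assume (1)--(3) from now on. By Lemma \ref{l:jets}(2), the norms $\|\cdot\|_{k,\cF}$ and $\|\cdot\|_{k,\cG}$ are equivalent for $k\leq5$. By Lemma \ref{l:fourier}, $\cF\cup\cG\subseteq A_T^1\cap A_S^1$. The symbols $\|\cdot\|_k$ and $|\cdot|$ will refer to $\cG$.

\subsection{Truncating the dual derivation}

\begin{lemma}\label{l:sum}
For $b\in\cF\cup\cG$ we have $\sum_{n\neq0}\|[H_n,b]\|_2<\infty$ and $\delta(b)=\partial_c(b)+\sum_n[H_n,b]$.
\end{lemma}
\begin{proof}
Let $f\in\cF$. Lemma \ref{l:fourier} for $A_S$ gives $\|\delta(f)\|_4<\infty$. For $n\neq0$, the element $[H_n,f]$ is the term of degree $n+\deg f$ in the Fourier series of $\delta(f)$. Hence $\|[H_n,f]\|_2\leq Cn^{-2}$ by Lemma \ref{l:fourier} for $A_T$. This proves the claims for $\cF$, and \eqref{eq:comm} for $\cF$ gives $\|[H_n,g]\|_2\leq Cn^{-2}$ for $g\in\cG$.

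Put $K:=\sum_{|n|\leq m}H_n$ and $\alpha_t:=\sigma_t\circ\gamma^c_{-t}\circ\operatorname{Ad}e^{-itK}$. On $A_T^1\cap A_S^1$ the derivative of $\alpha_t$ at $0$ is $i\delta_m$, where $\delta_m:=\delta-\partial_c-[K,\cdot\,]$. Apply \eqref{eq:first} for $\cF$ to $(\alpha_t-\operatorname{id})/t$ and let $t\to0$. We obtain $\|\delta_m(g)\|\leq C\max_{f\in\cF}\|\delta_m(f)\|$, with $C$ independent of $m$, and the right hand side tends to $0$ as $m\to\infty$.
\end{proof}

\begin{lemma}\label{l:mean}
After replacing $S$ by $S^{-1}$ if necessary, and modifying $c$ and $H_0$, we may assume that $c\geq1/2$ and that $c^{(n)}/n\to1$ uniformly as $n\to\infty$.
\end{lemma}
\begin{proof}
By Lemma \ref{l:toeplitz} and condition (1), the integers $k:=\varphi_x(V^*,V)$ and $k':=\varphi'_y(U^*,U)$ do not depend on $x$ and $y$. A trace vanishes on $u^*[H,u]$ for every unitary $u$. Lemmas \ref{l:sum} and \ref{l:toeplitz} therefore give
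\[
1=\tau_\mu(V^*\delta V)=\tau_\mu(V^*\partial_cV)=k\int c\,d\mu
\]
for every $T$-invariant probability measure $\mu$. If $\nu$ is $S$-invariant, we likewise get $k'=\tau_\nu(U^*\delta U)=\tau_\nu(c)$. The restriction of $\tau_\nu$ to $C(X)$ is a $T$-invariant measure, so $kk'=1$ and $k=\pm1$. Replacing $S$ by $S^{-1}$ changes the signs of $\delta$, $c$ and all $H_n$. We may thus assume that $\int c\,d\mu=1$ for all invariant $\mu$, and then $c^{(n)}/n\to1$ uniformly.

Choose $m$ with $\tilde c:=c^{(m)}/m\geq1/2$ and put $v:=-\frac1m\sum_{j=0}^{m-1}c^{(j)}$. Then $c=\tilde c+v\circ T-v$ and $\partial_c=\partial_{\tilde c}+[v,\cdot\,]$. We replace $c$ by $\tilde c$ and $H_0$ by $H_0+v$.
\end{proof}

This normalization, which preserves smoothness of $c$ and $H_0$, is in force from now on. Fix a smooth non-decreasing function $\chi$ which equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. For $s\geq0$ and $g\in\cG$ we put
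\[
K_s:=\sum_n\chi(s-|n|)H_n\qquad\text{and}\qquad\kappa_s(g):=\partial_c(g)+[K_s,g]-\delta(g).
\]
A dot denotes differentiation in $s$. With $\ep(s):=\max_g\|\kappa_s(g)\|_2$ and $\lambda(s):=\max_g\|[\dot K_s,g]\|_2$, Lemma \ref{l:sum} shows that
\begin{equation}\label{eq:small}
\lim_{s\to\infty}\ep(s)=0\qquad\text{and}\qquad\int_1^\infty\lambda(s)\,ds<\infty .
\end{equation}
We fix $s_0\geq1$ such that $\ep(s)\leq1/10$ for $s\geq s_0$. It will be increased finitely many times.

\subsection{The spectrum of the truncations}

Consider the selfadjoint operators
\[
D_s(x):=N_c(x)+\pi_x(K_s).
\]
They satisfy $D_s(Tx)=\Sigma^*D_s(x)\Sigma-c(x)$ and
\begin{equation}\label{eq:ladder}
[D_s(x),\pi_x(g)]=\deg(g)\,\pi_x(g)+\pi_x(\kappa_s(g)),\qquad g\in\cG .
\end{equation}
Since $c\geq1/2$, the resolvent of $N_c(x)$ is compact and norm continuous in $x$. Its product with $\pi_x(K_s)$ is then norm continuous as well. By a Neumann series, $D_s(x)$ has compact resolvent which is norm continuous in $(s,x)$.

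\begin{lemma}\label{l:spec}
There are continuous functions $\dots\leq E_j(s,x)\leq E_{j+1}(s,x)\leq\dots$, $j\in\Z$, which list the eigenvalues of $D_s(x)$ with multiplicity and satisfy $E_j(s,Tx)=E_{j+1}(s,x)-c(x)$. For $s\geq s_0$ we have
\[
|E_{j+1}(s,x)-E_j(s,x)-1|\leq\ep(s).
\]
\end{lemma}
\begin{proof}
The spectrum is discrete and unbounded in both directions, so its non-decreasing enumerations by $\Z$ differ by shifts. They form a covering space of $[0,\infty)\times X$. Indeed, locally we may count eigenvalues from a fixed real point $t$ outside the spectrum, and the min-max principle for $(D_s(x)-t)^{-1}$ gives continuity. At $s=0$ we have the continuous enumeration $E_j(0,x)=c^{(j)}(x)$, which extends uniquely by homotopy lifting. The formula for $E_j(s,Tx)$ holds at $s=0$, and hence everywhere by uniqueness.

Fix $s\geq s_0$ and $x$, and suppress them from the notation. Along a path $D+tB$ with $B$ bounded and selfadjoint, a continuous enumeration moves with speed at most $\|B\|$, see \cite[VII.3]{Kat}. It follows first that $E_j-c^{(j)}(x)$ is bounded, so that $E_j/j\to1$ as $j\to\infty$. Secondly, \eqref{eq:ladder} shows that $D$ is unitarily equivalent to $D+1+\pi_x(V^*\kappa_s(V))$. Hence there is an integer $l$ with $|E_{j+l}-E_j-1|\leq\ep(s)$ for all $j$. Summing these inequalities and using $E_j/j\to1$, we get $|l-1|\leq1/10$. Thus $l=1$.
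\end{proof}

Let $s\geq s_0$. The eigenvalues are then simple, and their spectral projections are norm continuous in $(s,x)$ and smooth in $s$. For each $x$ we choose an orthonormal eigenbasis $\psi_j(s,x)$ which is smooth in $s$ and \emph{parallel}, meaning that $\inn{\psi_j,\dot\psi_j}=0$. The phases need not be continuous in $x$. By Lemma \ref{l:spec},
\begin{equation}\label{eq:cov}
\CC\,\psi_j(s,T^nx)=\CC\,\Sigma^{-n}\psi_{j+n}(s,x).
\end{equation}
Let $\rho_s^x$ be the representation $\pi_x$ written in this basis:
\[
\rho_s^x(b)_{ij}:=\inn{\psi_i(s,x),\pi_x(b)\psi_j(s,x)} .
\]
We often omit $s$ and $x$, and constants denoted by $C$ do not depend on them. Equation \eqref{eq:ladder} becomes
\begin{equation}\label{eq:entries}
(E_i-E_j-\deg g)\,\rho(g)_{ij}=\rho(\kappa_s(g))_{ij}.
\end{equation}
For $i\neq j+1$ we have $|E_i-E_j-1|\geq4/5$. Since $\rho(V)$ is unitary and $\|\kappa_s(V)\|\leq1/10$, this gives
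\begin{equation}\label{eq:half}
|\rho(V)_{j+1,j}|\geq1/2 .
\end{equation}

\subsection{Parallel transport}

Let $\Omega$ be the union of the circles of radius $1/2$ centred at $-1$, $0$ and $1$. Lemma \ref{l:spec} implies that
\begin{equation}\label{eq:gap}
|E_i-E_j-z|\geq(1+|i-j|)/10\qquad\text{for all }z\in\Omega .
\end{equation}
By the Cauchy--Schwarz inequality, a matrix whose rows have $\ell^2$-norm at most $M$ is a Schur multiplier of norm at most $M$. The formula
\[
R_z(B)_{ij}:=\frac{B_{ij}}{E_i-E_j-z},\qquad z\in\Omega,
\]
therefore defines uniformly bounded maps on the bounded operators on $\ell^2(\Z)$. For $|z|=1/2$ we introduce the inner derivation
\[
\Gamma_z(b)=\Gamma^x_{s,z}(b):=\big[R_z(\rho(\dot K_s)),\rho(b)\big].
\]

\begin{prop}\label{p:key}
For $b\in A$ and $s'\geq s\geq s_0$ we have, entry by entry,
\begin{equation}\label{eq:ode}
\rho^x_{s'}(b)-\rho^x_s(b)=\int_s^{s'}\int_{|z|=1/2}\Gamma^x_{t,z}(b)\,dm(z)\,dt,
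\end{equation}
where $m$ is normalized arc length. For $g\in\cG$ we have
\begin{equation}\label{eq:fixed}
\Gamma_z(g)=R_{z+\deg g}\Big(\rho([\dot K_s,g])+\Gamma_z(\kappa_s(g))\Big).
\end{equation}
If $s_0$ is large enough, then $|\Gamma^x_{s,z}|\leq C\lambda(s)$ for all $s\geq s_0$, $x\in X$ and $|z|=1/2$.
\end{prop}
\begin{proof}
Put $G:=\int R_z(\rho(\dot K_s))\,dm(z)$. The mean of $(E-z)^{-1}$ over the circle is $1/E$ for $|E|>1/2$, and it is $0$ for $E=0$. Hence $G$ is skew-adjoint, with zero diagonal and with $G_{ij}=\rho(\dot K_s)_{ij}/(E_i-E_j)$ for $i\neq j$. Differentiating the eigenvalue equation gives $\dot\psi_j=-\sum_iG_{ij}\psi_i$. Thus $\dot\rho(b)=[G,\rho(b)]$ entrywise, which proves \eqref{eq:ode}.

Write $\mathcal L(B)_{ij}:=(E_i-E_j)B_{ij}$. This is a derivation on the algebra of bounded $B$ for which $\mathcal L(B)$ is bounded. The operator $Z:=R_z(\rho(\dot K_s))$ satisfies $\mathcal L(Z)=zZ+\rho(\dot K_s)$. Together with \eqref{eq:entries}, this yields
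\[
\mathcal L([Z,\rho(g)])=(z+\deg g)[Z,\rho(g)]+\rho([\dot K_s,g])+[Z,\rho(\kappa_s(g))],
\]
which is \eqref{eq:fixed}. Applying \eqref{eq:first} to the last term, we obtain
\[
|\Gamma_z|\leq C\lambda(s)+C\ep(s)|\Gamma_z| .
\]
The number $|\Gamma_z|$ is finite because $Z$ is bounded. It now suffices to choose $s_0$ so that $C\ep(s)\leq1/2$ for $s\geq s_0$.
\end{proof}

\subsection{Construction of the conjugacy}

\begin{proof}[Proof of Theorem \ref{t:crit}]
By Proposition \ref{p:key} and \eqref{eq:small}, $\rho_s^x(g)$ converges in norm as $s\to\infty$, uniformly in $x$, for each $g\in\cG$. The same then holds for every $b\in A$, and we denote the limiting $*$-representation by $\rho_\infty^x$. Equation \eqref{eq:entries} shows that $\rho^x_\infty(g)_{ij}=0$ unless $i-j=\deg g$. So $\rho_\infty^x(V)$ is a weighted shift with unimodular weights. Moreover, $\rho^x_\infty$ maps $C(Y)$, which is the closed span of the words of degree zero, to diagonal matrices. Hence there is a point $h(x)\in Y$ with
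\begin{equation}\label{eq:defh}
f(h(x))=\rho_\infty^x(f)_{00}=\lim_{s\to\infty}\inn{\psi_0(s,x),\pi_x(f)\psi_0(s,x)}\qquad\text{for all }f\in C(Y).
\end{equation}
The limit is uniform, so $h$ is continuous. The relation $V^*fV=f\circ S$ gives $\rho^x_\infty(f)_{jj}=f(S^jh(x))$, and \eqref{eq:cov} then shows that $h\circ T=S\circ h$. After multiplying each $\psi_j(\cdot,x)$ by a constant phase, we may assume that
\begin{equation}\label{eq:limit}
\rho_\infty^x=\pi'_{h(x)} .
\end{equation}
If $f\in C(Y)$ vanishes on $h(X)$, then $\|\pi_x(f)\|=\|\rho_\infty^x(f)\|=0$ for all $x$, so $f=0$. Thus $h$ is surjective.

It remains to prove injectivity. Suppose that $h(x)=h(x')$. In the rest of the proof a prime marks the objects belonging to $x'$. Put $\Delta(s):=|\rho_s-\rho_s'|$, which tends to $0$ by \eqref{eq:limit}. We will show that $\Delta$ already vanishes at a finite time. Equation \eqref{eq:entries} gives
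\[
E_{j+1}-E_j-1=\rho(\kappa_s(V))_{j+1,j}\big/\rho(V)_{j+1,j}.
\]
From \eqref{eq:half} and \eqref{eq:first} we deduce that $|(E_i-E_j)-(E_i'-E_j')|\leq C\Delta(s)|i-j|$. By \eqref{eq:gap}, the symbol of $R_z-R_z'$ is therefore bounded by $C\Delta(s)(1+|i-j|)^{-1}$, so that $\|R_z-R'_z\|\leq C\Delta(s)$ for $z\in\Omega$. Now subtract the equations \eqref{eq:fixed} for $x$ and $x'$. Using \eqref{eq:first}, \eqref{eq:second} and Proposition \ref{p:key}, we find that
\[
|\Gamma_z-\Gamma_z'|\leq C\lambda(s)\Delta(s)+C\ep(s)\big(\lambda(s)\Delta(s)+|\Gamma_z-\Gamma'_z|\big).
\]
For large $s$ this gives $|\Gamma_z-\Gamma'_z|\leq C\lambda(s)\Delta(s)$, and then \eqref{eq:ode} yields
\[
\Delta(s)\leq C\int_s^\infty\lambda(t)\Delta(t)\,dt .
\]
Since $\Delta$ is bounded and $\lambda$ is integrable, $\Delta(s)=0$ for all large $s$.

Fix such an $s$. The unitary $Q$ defined by $Q\psi_j(s,x)=\psi_j(s,x')$ intertwines $\pi_x$ and $\pi_{x'}$. It commutes with $\Sigma$, so it is the strong limit of the Ces\`aro means of a series $\sum_nt_n\Sigma^{-n}$. Since it intertwines the two actions of $C(X)$, we have $t_n=0$ unless $x'=T^nx$. If $x'=T^nx$ and $n\neq0$, then $\Sigma^{-n}\psi_0(s,x)$ is orthogonal to $\psi_0(s,x')$ by \eqref{eq:cov}. As $Q\psi_0(s,x)=\psi_0(s,x')$, we must have $t_0\neq0$. Hence $x'=x$, and $h$ is a homeomorphism.
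\end{proof}

\section{Smoothness of the conjugacy}

We keep the setting of Section \ref{s:crit}. Throughout this section we also assume that $T$ and $S$ are diffeomorphisms, that $\cF$ and $\cG$ are smooth generating sets, and that $c$ and the coefficient of each $H_n$ are smooth. For $\beta\geq0$, let $\ell^2_\beta$ be the space of sequences with $(e^{\beta|n|}\xi_n)_n\in\ell^2(\Z)$.

\begin{lemma}\label{l:eigen}
Near each point $(s,x)$ with $s\geq s_0$, there is a unit eigenvector for $E_0$ which is a smooth function of $(s,x)$ with values in every $\ell^2_\beta$. In particular, $E_0$ is smooth.
\end{lemma}
\begin{proof}
The band matrix $\pi_x(K_s)$ is bounded on $\ell^2_\beta$, and $N_c(x)$ has compact resolvent there. So $D_s(x)-\zeta$ is Fredholm of index zero on $\ell^2_\beta$. It is injective, and hence invertible, when $\zeta$ lies outside the $\ell^2$-spectrum. As in Section \ref{s:crit}, the inverse is norm continuous in $(s,x,\zeta)$. The derivatives of $T^n$ of any fixed order grow at most exponentially. Hence, given $k$ and $\beta$, the map $(s,x)\mapsto D_s(x)$ is of class $C^k$ into the bounded operators $\ell^2_{\beta'}\to\ell^2_\beta$ for all large $\beta'$. By the resolvent identity and induction on $k$, the same is true for the resolvent, and therefore for the Riesz projection belonging to $E_0$. Apply this projection to a suitable basis vector and normalize.
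\end{proof}

This proof applies to any smooth family of selfadjoint finite Fourier series with smooth coefficients, near a simple eigenvalue.

\begin{prop}\label{p:algebraic}
If $C_c(\Z,C^\infty(X))=C_c(\Z,C^\infty(Y))$ inside $A$, then the conjugacy may be chosen to be a diffeomorphism.
\end{prop}
\begin{proof}
For $f\in\cF$ the element $\delta(f)$ is a finite Fourier series, so we may take $H_n=0$ for large $|n|$. For large $s$ we then have $\kappa_s=0$, $E_j=E_0+j$ and $\rho^x_s=\rho^x_\infty$. Fix such an $s$. Lemma \ref{l:eigen} and \eqref{eq:defh} show that $f\circ h$ is smooth for all $f\in C^\infty(Y)$, so $h$ is smooth.

Regard $E_0$ as an element of $C^\infty(X)$ and put $K:=K_s-E_0$. Lemma \ref{l:spec} gives $c=1+E_0-E_0\circ T$, and thus $D_s(x)-E_0(x)=N+\pi_x(K)$. In the basis $(\psi_j)$ this operator has matrix $N$. By \eqref{eq:limit}, the matrix of $N$ in the same basis is therefore $N-\pi'_{h(x)}(K)$. It follows that $N-\pi'_y(K)$ has a one-dimensional kernel for every $y\in Y$, and that a unit vector $\eta$ in this kernel satisfies $\inn{\eta,\pi'_y(f)\eta}=f(h^{-1}(y))$ for all $f\in C(X)$. Since $K$ and $C^\infty(X)$ lie in $C_c(\Z,C^\infty(Y))$, the argument of Lemma \ref{l:eigen} for $(Y,S)$ shows that $h^{-1}$ is smooth.
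\end{proof}

\begin{prop}\label{p:tempered}
If $T$ and $S$ are tempered and $\cS_T=\cS_S$ inside $A$, then $h$ is smooth.
\end{prop}
\begin{proof}
We repeat the estimate of Proposition \ref{p:key} in stronger norms. Write $\cS:=\cS_T=\cS_S$. The two Fr\'echet topologies agree by the closed graph theorem. For $g\in\cG$, the map $t\mapsto\gamma_t\delta\gamma_{-t}(g)$ is smooth with values in $\cS$. For $n\neq0$ its $n$th Fourier coefficient is $[H_n,g]$, because two continuous derivations of $\cS$ which agree on $\cF$ coincide. So these commutators decrease rapidly in $\cS$. For the norms $\omega_p$ of Example \ref{ex:smooth}, formed with $\cG$, we conclude that
\begin{equation}\label{eq:smallp}
\lim_{s\to\infty}\omega_p(\kappa_s(g))=0\qquad\text{and}\qquad\int_1^\infty\omega_p([\dot K_s,g])\,ds<\infty .
\end{equation}

\emph{Step 1: a global frame.} By Lemma \ref{l:eigen}, the lines $\CC\psi_0(s,x)$ form a smooth line bundle. Choose smooth sections $v_1,\dots,v_l$ over $\{s_0\}\times X$ with $\sum_i\|v_i\|^2=1$, and extend them by parallel transport in $s$. Let $W_i(s)\in\cS$ be the element whose $n$th Fourier coefficient at $x$ is the $n$th entry of $v_i(s,x)$. It is smooth in $s$. By \eqref{eq:cov} we have $\pi_x(W_i(s))e_j=t_{ij}\psi_j(s,x)$, where the scalars $t_{ij}$ are independent of $s$ and satisfy $\sum_i|t_{ij}|^2=1$. The map
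\[
\varrho_s\colon\cS\to M_l(\cS),\qquad\varrho_s(b):=\big(W_i(s)^*\,b\,W_{i'}(s)\big)_{i,i'},
\]
therefore satisfies $\pi_x(\varrho_s(b))=J\rho_s^x(b)J^*$, where $J$ is the isometry $e_j\mapsto(\bar t_{ij})_i\otimes e_j$. In particular, $\varrho_s$ is a $*$-homomorphism.

Put $c_s:=E_1(s,\cdot)-E_0(s,\cdot)$, so that $E_i-E_j=c_s^{(i-j)}(T^jx)$. Define $R_z$ on $M_l(\cS)$ by $(R_zb)_n:=b_n/(c_s^{(n)}-z)$, and put $\Gamma_{s,z}(b):=[R_z\varrho_s(\dot K_s),\varrho_s(b)]$. Then \eqref{eq:ode} and \eqref{eq:fixed} hold in $M_l(\cS)$ with $\varrho$ in place of $\rho$, and all terms are continuous in $(s,z)$. Furthermore, \eqref{eq:entries} gives
\begin{equation}\label{eq:cs}
(c_s-1)\,\varrho_s(V)_1=\varrho_s(\kappa_s(V))_1,
\end{equation}
and by \eqref{eq:half} the matrix $\varrho_s(V)_1(x)$ has norm at least $1/2$ for every $x$.

\emph{Step 2: the norms.} On $M_l(\cS)$ we use the norms $q_{k,m}$ and $q_m(b):=\sum_{j=0}^m\|\partial^jb\|$. For such a norm $q$, put $\eta_q(s):=\sup_z\max_gq(\Gamma_{s,z}(g))$. Call $q$ \emph{good} when $\eta_q$ is integrable on $[s_0,\infty)$ and there are $C,p$ with $q(\varrho_s(w))\leq C(1+|w|)^p$ for all $s\geq s_0$ and all words $w$ in $\cG$. We claim that all these norms are good. Proposition \ref{p:key} shows that $q_0$ is good, and $q_{0,m}\leq Cq_{m+2}$. It is therefore enough to treat two cases:
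\begin{itemize}
\item $q=q_m$ with $m\geq1$, assuming that the \emph{lower} norm $q_{m-1}$ is good;
\item $q=q_{k,m}$ with $k\geq1$, assuming that all the \emph{lower} norms $q_{k-1,m'}$ are good.
\end{itemize}
Below, $q'$ denotes a lower norm, which may be enlarged from one occurrence to the next. Each lower norm of a product $ab$ is at most $Cq'(a)q'(b)$. We also have
\begin{align}
q(ab)&\leq C\big(q(a)q'(b)+q'(a)q(b)\big),\label{eq:prod}\\
q(b^1\cdots b^n)&\leq Cq'(b^1\cdots b^n)+C\sum_{i=1}^nq'(b^1\cdots b^{i-1})\,(q+q')(b^i)\,q'(b^{i+1}\cdots b^n),\label{eq:long}
\end{align}
with $C$ independent of $n$. For $q=q_m$ these follow from the Leibniz rule for $\partial$. For $q=q_{k,m}$, the inequality \eqref{eq:prod} follows from the formula $(ab)_n=\sum_j(a_{n-j}\circ T^j)b_j$ and temperedness. To obtain \eqref{eq:long}, note that the coefficientwise exterior derivative $d$ is a derivation into the bimodule of series with one-form coefficients, and that $q_{k,m}(b)$ is equivalent to $q_{0,m}(b)+q_{k-1,m}(db)$. For such a series $\vartheta$ the product formula gives
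\begin{align*}
q_{k-1,m}(\vartheta b)&\leq Cq_{k-1,m}(\vartheta)\,q'(b),\\
q_{k-1,m}(a\vartheta)&\leq Cq'(a)\big(q_{k-1,m}(\vartheta)+q_{k-2,m'}(\vartheta)\big),
\end{align*}
where the last term is absent for $k=1$. Apply these to the terms of $d(b^1\cdots b^n)$.

\emph{Step 3: the induction.} Put $\alpha(s):=1+\max_gq(\varrho_s(g))$. By \eqref{eq:long} and the induction hypothesis,
\begin{equation}\label{eq:words}
q(\varrho_s(w))\leq C(1+|w|)^p\alpha(s).
\end{equation}
Expand $\Gamma_{s,z}(w)$ by the Leibniz rule, apply \eqref{eq:prod}, and sum over words. For a suitable $p$, all $b\in\cS$ and each fixed lower norm on the left, we get
\begin{align*}
q(\varrho_s(b))&\leq C\omega_p(b)\alpha(s), & q(\Gamma_{s,z}(b))&\leq C\omega_p(b)\big(\eta_q(s)+\alpha(s)\eta_{q'}(s)\big),\\
q'(\varrho_s(b))&\leq C\omega_p(b), & q'(\Gamma_{s,z}(b))&\leq C\omega_p(b)\eta_{q'}(s).
\end{align*}
Next we claim that
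\[
q(R_zb)\leq C\big(q(b)+\alpha(s)q'(b)\big)\qquad\text{for }z\in\Omega .
\]
For $q=q_m$ this holds since $R_z$ is uniformly bounded and commutes with $\partial$. For $q=q_{k,m}$, equation \eqref{eq:cs} gives $\|c_s\|_{C^{k-1}}\leq C$ and $\|c_s\|_{C^k}\leq C\alpha(s)$, because derivatives of order $k$ enter the chain rule linearly. For the same reason, temperedness and \eqref{eq:gap} give $\|(c_s^{(n)}-z)^{-1}\|_{C^k}\leq C(1+|n|)^p\alpha(s)$. The claim now follows from the product rule and \eqref{eq:gap}.

Inserting these estimates in \eqref{eq:fixed} and using \eqref{eq:smallp}, we obtain
\[
\eta_q(s)\leq C\max_g\omega_p(\kappa_s(g))\,\eta_q(s)+\Lambda(s)\alpha(s)
\]
with an integrable function $\Lambda$. Hence $\eta_q(s)\leq2\Lambda(s)\alpha(s)$ for all $s$ beyond some $s_1$. By \eqref{eq:ode}, $\alpha(s)\leq\alpha(s_1)+2\int_{s_1}^s\Lambda\alpha$, so Gronwall's inequality shows that $\alpha$ is bounded on $[s_1,\infty)$. Both $\alpha$ and $\eta_q$ are continuous on $[s_0,s_1]$. Thus $\eta_q$ is integrable, and \eqref{eq:words} shows that $q$ is good.

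It follows from \eqref{eq:ode} that $\varrho_s(g)$ converges in $M_l(\cS)$ for every $g\in\cG$. For $g\in\cG\cap C(Y)$ we get from \eqref{eq:defh} that $g\circ h=\lim_s\Tr\varrho_s(g)_0$ is smooth. These $g$ are the components of an embedding of $Y$, so $h$ is smooth.
\end{proof}

\section{Inner derivations and minimal subshifts}\label{s:sub}

We now turn to verifying condition (3) of Theorem \ref{t:crit}. Let again $A=A_T=A_S$. Let $\mathcal C\subseteq C(X)$ be a dense unital $*$-subalgebra with $\mathcal C\circ T=\mathcal C$, and suppose that $\cF\subseteq C_c(\Z,\mathcal C)\subseteq A_S^1$. For $b\in U^m\mathcal C$, let $\delta^{[n]}(b)$ be the term of degree $m+n$ in the Fourier series of $\delta(b)$. Each $\delta^{[n]}$ extends to a derivation on $C_c(\Z,\mathcal C)$. Define $\theta_n\colon\mathcal C\to C(X)$ by $\delta^{[n]}(f)=U^n\theta_n(f)$.

\begin{lemma}\label{l:inner}
For $n\neq0$ there is a continuous function $k_n$ on $X_n:=\{x\mid T^nx\neq x\}$ such that $\theta_n(f)=k_n\cdot(f-f\circ T^n)$ on $X_n$ for all $f\in\mathcal C$. Suppose that every $X_n$ is dense, that every $k_n$ extends continuously to $X$, and that $\theta_0=0$. Then condition (3) of Theorem \ref{t:crit} holds with $c=(U^*\delta U)_0$, $H_0=0$ and $H_n=U^nk_n$ for $n>0$.
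\end{lemma}
\begin{proof}
We have $\theta_n(fg)=\theta_n(f)g+(f\circ T^n)\theta_n(g)$. Since $fg=gf$, it follows that
\begin{equation}\label{eq:twisted}
\theta_n(f)\,(g-g\circ T^n)=\theta_n(g)\,(f-f\circ T^n).
\end{equation}
Hence the quotients $\theta_n(g)/(g-g\circ T^n)$ patch together to a function $k_n$ on $X_n$.

Under the further assumptions, let $n>0$. The derivation $\delta^{[n]}-[H_n,\cdot\,]$ vanishes on $\mathcal C$, and it sends $U$ to $U^{n+1}v$ for some $v\in C(X)$. Applying it to $fU=U(f\circ T)$ gives $(f\circ T^{n+1}-f\circ T)v=0$ for all $f\in\mathcal C$. As $X_n$ is dense, $v=0$. The identity $\delta(b^*)=-\delta(b)^*$ then shows that $\delta^{[-n]}=[H_n^*,\cdot\,]$, and also that $c$ is real. Finally, $\delta^{[0]}=\partial_c$ because $\theta_0=0$.
\end{proof}

Let now $X\subseteq\{1,\dots,q\}^\Z$ be a subshift, with the usual metric $2^{-\min\{|j|\,\mid\,x_j\neq x'_j\}}$. With $u(x):=e^{2\pi ix_0/q}$, the set $\{U^{\pm1},u^{\pm1}\}$ is an adapted generating set.

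\begin{lemma}\label{l:subshift}
For every $k$ there is a constant $C$ such that $\|f\|_k\leq C(\|f\|+\Lip f)$ for all Lipschitz functions $f$ on $X$.
\end{lemma}
\begin{proof}
The functions $u\circ T^j$ with $|j|\leq n$ generate a finite abelian group. Its span consists of the functions which only depend on $x_{-n},\dots,x_n$, and its elements are words of length at most $C(n+1)$. A normalized $k$-jet is therefore bounded by $C(n+1)^k$ on this group. Averaging the inner product makes it similar to a unitary representation, through an operator of condition number at most $C(n+1)^{2k}$. Thus $\|f\|_k\leq C(n+1)^{2k}\|f\|$ on the span. A Lipschitz function is a sum $\sum_{n\geq0}f^n$, where $f^n$ lies in the $n$th span and $\|f^n\|\leq C2^{-n}(\|f\|+\Lip f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:D}]
A flip conjugacy of subshifts is bi-Lipschitz by the Curtis--Hedlund--Lyndon theorem, so it induces an isomorphism of the required kind. Conversely, identify $A_T$ with $A_S$ through $\Phi$. Condition (1) of Theorem \ref{t:crit} holds by minimality, and condition (2) follows from Lemmas \ref{l:subshift} and \ref{l:jets}(1). For condition (3), apply Lemma \ref{l:inner} to the algebra $\mathcal C$ of locally constant functions. There are no periodic points, so $X_n=X$. Moreover $\theta_0=0$, since $\mathcal C$ is spanned by projections $p$ and $\theta_0(p)=2p\,\theta_0(p)$.
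\end{proof}

\begin{remark}
Let $L(b)$ be the larger of the values at $b$ and at $b^*$ of the expression $\Lip b_0+\sum_{n\neq0}2^{|n|}(\|b_n\|+\Lip b_n)$. On its maximal domain this is a closed Lip-norm, by the Arzel\`a--Ascoli theorem and Rieffel's criterion, see \cite[Section 2]{KK}. By Theorem \ref{t:D}, the Lipschitz isomorphism class of $(A_T,L)$ is a complete invariant for flip conjugacy of infinite minimal subshifts.
\end{remark}

\section{Diffeomorphisms of compact manifolds}

Throughout this section, $T$ and $S$ are diffeomorphisms of manifolds $X$ and $Y$. We prove the following result, which contains Theorem \ref{t:A}.

\begin{theorem}\label{t:diffeo}
Suppose that $T$ is minimal or Anosov, and that a $*$-isomorphism $A_T\to A_S$ maps a smooth crossed product $\cA$ onto a smooth crossed product $\mathcal B$. Then $T$ and $S$ are flip conjugate. The conjugacy can be chosen to be a diffeomorphism in each of the following cases:
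\begin{enumerate}
\item $\cA=C_c(\Z,C^\infty(X))$ and $\mathcal B=C_c(\Z,C^\infty(Y))$;
\item $T$ is minimal, $T$ and $S$ are tempered, $\cA=\cS_T$ and $\mathcal B=\cS_S$.
\end{enumerate}
\end{theorem}

We identify $A_T$ with $A_S$, so that $\cA=\mathcal B$, and we choose smooth generating sets $\cF$ and $\cG$. Condition (1) of Theorem \ref{t:crit} holds by connectedness, and condition (2) holds by Example \ref{ex:smooth}. We use the notation of Section \ref{s:sub} with $\mathcal C=C^\infty(X)$. Since $\delta(\cA)\subseteq\cA\subseteq\cS_T$, each $\theta_n$ takes values in $C^\infty(X)$, and $(U^*\delta U)_0$ is smooth.

\begin{lemma}\label{l:extend}
For $n\neq0$ the set $X_n$ is dense, and $k_n$ extends to a smooth function on $X$.
\end{lemma}
\begin{proof}
The function $k_n$ is smooth on $X_n$, and $X_n=X$ when $T$ is minimal. Let $T$ be Anosov, so that $d:=\dim X\geq2$, and let $T^np=p$. Choose $g_1,\dots,g_d\in C^\infty(X)$ which are coordinates near $p$. Since $1$ is not an eigenvalue of the derivative of $T^n$ at $p$, the functions $t_i:=g_i-g_i\circ T^n$ are coordinates centred at $p$. In particular, $p$ is an isolated fixed point of $T^n$. By \eqref{eq:twisted} we have $\theta_n(g_1)t_2=\theta_n(g_2)t_1$, so $\theta_n(g_1)$ vanishes on $\{t_1=0\}$ near $p$. Hence $\theta_n(g_1)/t_1$ is smooth near $p$. It agrees with $k_n$ on a dense set.
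\end{proof}

The map $\xi:=i\theta_0$ is a $*$-preserving derivation of $C^\infty(X)$, that is, a real smooth vector field. Applying $\delta^{[0]}$ to $fU=U(f\circ T)$ shows that $\xi$ is $T$-invariant. On the circle it need not vanish, as the Fourier automorphism of a noncommutative torus shows. The next result says that this is the only exception.

\begin{prop}\label{p:field}
If $T$ is Anosov, or if $T$ is minimal and $\dim X\geq2$, then $\xi=0$.
\end{prop}
\begin{proof}
An invariant vector field has bounded orbits under the derivative of $T$, which settles the Anosov case. Let $T$ be minimal with $\dim X\geq2$, and suppose that $\xi\neq0$. Then $\xi$ vanishes nowhere. Also, $A$ is simple, so $S$ is minimal. Fix $y\in Y$ and an $S$-invariant probability measure $\nu$, write $\pi:=\pi'_y$, and let $\mu$ be the $T$-invariant measure obtained by restricting $\tau_\nu$ to $C(X)$.

\emph{Step 1: $\mu$ is a spectral measure for $\pi$.} Let $f,g\in C^\infty(X)$. By Lemma \ref{l:toeplitz} and minimality, $\varphi'_y(g,f)$ does not depend on $y$ and equals $\tau_\nu(g\,\delta f)$. For $n\neq0$ we have $\delta^{[n]}(f)=[U^nk_n,f]$, and $\tau_\nu(g[U^nk_n,f])=0$ since $f$ and $g$ commute. Therefore
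\begin{equation}\label{eq:current}
\Tr\big(\pi(g)[P,\pi(f)]\big)=-i\int g\,\xi(f)\,d\mu .
\end{equation}
Taking $g=1$ and using $\tau_\nu\circ\delta=0$, we see that $\mu$ is invariant under the flow of $\xi$. As $\xi$ has no zeros, there are finitely many smooth $f_j,g_j$ with $\sum_jg_j\xi(f_j)=1$. By \eqref{eq:current} there is then a trace class operator $Z$ with $\int g\,d\mu=\Tr(\pi(g)Z)$ for all $g\in C(X)$. So $\mu$ is absolutely continuous with respect to the spectral measure of $\pi|_{C(X)}$. Consequently there is a unit vector $\eta\in\ell^2(\Z)$ with $\inn{\eta,\pi(g)\eta}=\int g\,d\mu$ for all $g\in C(X)$.

\emph{Step 2: small balls have small measure.} A flow line of positive measure would be a circle, since $\mu$ is finite and invariant under the flow. Its images under powers of $T$ are flow lines of the same measure, so there would be finitely many of them. Their union would be a proper closed invariant set, which is impossible. In a flow box, $\mu$ is therefore the product of Lebesgue measure and an atomless transversal measure. By compactness,
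\begin{equation}\label{eq:balls}
\sup_{x\in X}\mu(B(x,t))=o(t)\qquad\text{as }t\to0 .
\end{equation}

\emph{Step 3: a dimension count.} Let $u_1,\dots,u_r\in\cF$ be the components of the embedding of $X$. For $R\geq1$ and $m\in\{0,\dots,R-1\}^r$, put $u^m:=\prod_iu_i^{m_i}$. Then $\|[N,\pi(u^m)]\|\leq\|\delta(u^m)\|\leq CR$. Choose a finitely supported $\eta'$ with $\|\eta-\eta'\|\leq1/4$. We have $\|N\pi(u^m)\eta'\|\leq C'R$, where $C'\geq1$ is independent of $R$ and $m$. The projection $Q$ onto the span of $\{e_j\mid|j|\leq4C'R\}$ thus satisfies $\|(1-Q)\pi(u^m)\eta\|\leq1/2$.

Let $M$ be the average over $m$ of the rank one projections onto the vectors $\pi(u^m)\eta$. Then $\Tr(QM)\geq3/4$, and the Cauchy--Schwarz inequality gives
\[
\Tr(M^2)\geq\frac{9}{16(8C'R+1)} .
\]
On the other hand, the standard bound for the Dirichlet kernel yields
\begin{align*}
\Tr(M^2)&=\iint\Big|R^{-r}\sum_mu^m(x)\overline{u^m(x')}\Big|^2d\mu(x)\,d\mu(x')\\
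&\leq C\iint\min\big\{1,(R\,d(x,x'))^{-2}\big\}\,d\mu(x)\,d\mu(x')\\
&\leq2C\int_1^\infty t^{-3}\sup_x\mu(B(x,t/R))\,dt .
\end{align*}
By \eqref{eq:balls} and dominated convergence, the last expression is $o(1/R)$ as $R\to\infty$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:diffeo}]
Suppose first that $\xi=0$. By Lemmas \ref{l:inner} and \ref{l:extend}, condition (3) of Theorem \ref{t:crit} holds with smooth $c$ and $H_n$. So $T$ and $S$ are flip conjugate. Case (1) follows from Proposition \ref{p:algebraic}. In case (2), the conjugacy $h$ is smooth by Proposition \ref{p:tempered}. Its critical set is closed and $T$-invariant, and by Sard's theorem it is not all of $X$. It is therefore empty, and $h$ is a diffeomorphism.

Suppose now that $\xi\neq0$. By Proposition \ref{p:field}, $X$ is a circle and $T$ is minimal. Then $S$ is minimal too, and we may interchange the two systems. If the vector field on $Y$ obtained in this way is zero, the first paragraph applies. Otherwise $Y$ is also a circle, and each of $T$ and $S$ preserves a nowhere vanishing smooth vector field. Both are then smoothly conjugate to irrational rotations. Since $A_T\cong A_S$, the two angles agree up to sign by \cite{Rie:IR,PV}.
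\end{proof}

\begin{proof}[Proofs of Theorems \ref{t:B} and \ref{t:C}]
A diffeomorphism $h$ with $hTh^{-1}=S^{\pm1}$ induces the $*$-isomorphism $U^nf\mapsto V^{\pm n}(f\circ h^{-1})$. It matches the algebras of finite series, it matches $\cS_T$ with $\cS_S$, and it is a Lipschitz isomorphism for $L_T$ and $L_S$ because $h$ is bi-Lipschitz. The implication (1)$\Rightarrow$(2) in Theorem \ref{t:B} holds by definition.

It remains to consider a $*$-isomorphism $\Phi$ as in Theorem \ref{t:B}(2) or Theorem \ref{t:C}. Its restriction to $C^\infty(X)$ is contractive for the $C^*$-norms, since $t-|f|^2$ has a smooth square root whenever $t>\|f\|^2$. This restriction and $\Phi(U)$ form a covariant pair, and so they define a $*$-homomorphism $A_T\to A_S$. It agrees with $\Phi$ on finite series, and by continuity on all of $\cS_T$ in the case of Theorem \ref{t:C}. The same applies to $\Phi^{-1}$. Hence $\Phi$ extends to a $*$-isomorphism $A_T\to A_S$, and Theorem \ref{t:diffeo} completes the proof.
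\end{proof}

We finish by showing that the absence of periodic points is not enough for rigidity.

\begin{example}\label{ex:lens}
Let $\zeta:=e^{2\pi i/7}$. For $k=1,2$, let $X^k$ be the quotient of $S^3\times\TT$ by $(p,z)\mapsto(\zeta p,\zeta^kz)$. This is a principal circle bundle over the lens space $L(7,1)$, with Euler class $ke$ for a generator $e$ of $H^2(L(7,1);\Z)=\Z/7$. Let $T_k$ rotate the fibres by a fixed irrational angle $\theta$. These maps are tempered and have no periodic points.

The algebra $\cS_{T_k}$ consists of the $\Z/7$-equivariant smooth maps from $S^3$ to the smooth noncommutative torus $A_\theta^\infty$, where the generator acts by $u\mapsto\zeta^ku$ and $U\mapsto U$. The automorphism of $A_\theta^\infty$ given by $u\mapsto u^4U$ and $U\mapsto u^7U^2$ intertwines the two actions. Hence $\cS_{T_1}\cong\cS_{T_2}$.

A flip conjugacy would respect the circle actions up to inversion. It would thus induce a homeomorphism of $L(7,1)$ which pulls $2e$ back to $\pm e$, and so acts on $\Z/7$ by $\pm4$. The degree of such a map is congruent to $16$ modulo $7$, and $16\not\equiv\pm1$. Therefore $T_1$ and $T_2$ are not flip conjugate.
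\end{example}

\begin{thebibliography}{99}
\bibitem{AKK} A.~Austad, J.~Kaad and D.~Kyed, \emph{Quantum metrics on crossed products with groups of polynomial growth}, Trans. Amer. Math. Soc. \textbf{378} (2025).
\bibitem{BMR} J.~Bellissard, M.~Marcolli and K.~Reihani, \emph{Dynamical systems on spectral metric spaces}, arXiv:1008.4617.
\bibitem{BC} B.~Blackadar and J.~Cuntz, \emph{Differential Banach algebra norms and smooth subalgebras of $C^*$-algebras}, J. Operator Theory \textbf{26} (1991).
\bibitem{BH} M.~Boyle and D.~Handelman, \emph{Entropy versus orbit equivalence for minimal homeomorphisms}, Pacific J. Math. \textbf{164} (1994).
\bibitem{BT} M.~Boyle and J.~Tomiyama, \emph{Bounded topological orbit equivalence and $C^*$-algebras}, J. Math. Soc. Japan \textbf{50} (1998).
\bibitem{BEJ} O.~Bratteli, G.~A.~Elliott and P.~E.~T.~Jorgensen, \emph{Decomposition of unbounded derivations into invariant and approximately inner parts}, J. Reine Angew. Math. \textbf{346} (1984).
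\bibitem{CGT} Y.~Choi, E.~Gardella and H.~Thiel, \emph{Rigidity results for $L^p$-operator algebras and applications}, Adv. Math. \textbf{452} (2024).
\bibitem{Con} A.~Connes, \emph{Non-commutative differential geometry}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{62} (1985).
\bibitem{DK} K.~R.~Davidson and E.~G.~Katsoulis, \emph{Isomorphisms between topological conjugacy algebras}, J. Reine Angew. Math. \textbf{621} (2008).
\bibitem{Ell} G.~A.~Elliott, \emph{The diffeomorphism group of the irrational rotation $C^*$-algebra}, C. R. Math. Rep. Acad. Sci. Canada \textbf{8} (1986).
\bibitem{GPS} T.~Giordano, I.~F.~Putnam and C.~F.~Skau, \emph{Topological orbit equivalence and $C^*$-crossed products}, J. Reine Angew. Math. \textbf{469} (1995).
\bibitem{HW} M.~B.~Hastings and X.-G.~Wen, \emph{Quasiadiabatic continuation of quantum states: the stability of topological ground-state degeneracy and emergent gauge invariance}, Phys. Rev. B \textbf{72} (2005).
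\bibitem{HSWZ} A.~Hawkins, A.~Skalski, S.~White and J.~Zacharias, \emph{On spectral triples on crossed products arising from equicontinuous actions}, Math. Scand. \textbf{113} (2013).
\bibitem{KK} J.~Kaad and D.~Kyed, \emph{Dynamics of compact quantum metric spaces}, Ergodic Theory Dynam. Systems \textbf{41} (2021).
\bibitem{Kat} T.~Kato, \emph{Perturbation theory for linear operators}, second edition, Springer, 1976.
\bibitem{Kli} M.~Klisse, \emph{Crossed products as compact quantum metric spaces}, Canad. J. Math.
\bibitem{Lat} F.~Latr\'emoli\`ere, \emph{Metric spectral geometry of $\Z^d$-crossed products beyond equicontinuity}, arXiv:2610.05952.
\bibitem{Liu} H.~Liu, \emph{Smooth crossed product of minimal unique ergodic diffeomorphisms of a manifold and cyclic cohomology}, J. Topol. Anal. \textbf{11} (2019).
\bibitem{Nes} R.~Nest, \emph{Cyclic cohomology of crossed products with $\Z$}, J. Funct. Anal. \textbf{80} (1988).
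\bibitem{Phi:W} N.~C.~Phillips, \emph{When are crossed products by minimal diffeomorphisms isomorphic?}, in: Operator algebras and mathematical physics (Constan\c ta, 2001), Theta, Bucharest, 2003.
\bibitem{Phi:E} N.~C.~Phillips, \emph{Examples of different minimal diffeomorphisms giving the same $C^*$-algebras}, Israel J. Math. \textbf{160} (2007).
\bibitem{PV} M.~Pimsner and D.~Voiculescu, \emph{Imbedding the irrational rotation $C^*$-algebra into an AF-algebra}, J. Operator Theory \textbf{4} (1980).
\bibitem{Rie:IR} M.~A.~Rieffel, \emph{$C^*$-algebras associated with irrational rotations}, Pacific J. Math. \textbf{93} (1981).
\bibitem{Rie:MSS} M.~A.~Rieffel, \emph{Metrics on state spaces}, Doc. Math. \textbf{4} (1999).
\bibitem{Rie:GHD} M.~A.~Rieffel, \emph{Gromov--Hausdorff distance for quantum metric spaces}, Mem. Amer. Math. Soc. \textbf{168} (2004).
\bibitem{Tom} J.~Tomiyama, \emph{Topological full groups and structure of normalizers in transformation group $C^*$-algebras}, Pacific J. Math. \textbf{173} (1996).
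\bibitem{TW} A.~S.~Toms and W.~Winter, \emph{Minimal dynamics and $K$-theoretic rigidity: Elliott's conjecture}, Geom. Funct. Anal. \textbf{23} (2013).
\end{thebibliography}

\end{document}
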